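# The depth of ultraproducts of Boolean algebras: a threshold at $\aleph_{\omega+1}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** If the ultraproduct of the depths of infinite Boolean algebras has size $\mu\le\aleph_\omega$, then, in ZFC, the ultraproduct of the algebras has depth at most $\mu^+$. Starting from one measurable cardinal, we show that for $\mu=\aleph_{\omega+1}$ this depth can be made arbitrarily large.

## §0 Introduction

The depth of a Boolean algebra is the supremum of the sizes of its well ordered subsets. Its length is the corresponding supremum for linearly ordered subsets. For infinite Boolean algebras $\mathbf B_i$ and an ultrafilter $D$ on $I$, Monk [Mo96] compares
$$\mu=\Big|\prod_{i\in I}\operatorname{Depth}(\mathbf B_i)/D\Big|\qquad\text{and}\qquad\lambda=\operatorname{Depth}\Big(\prod_{i\in I}\mathbf B_i/D\Big).$$
His Problem 12 asks for a ZFC example with $\lambda>\mu$. Shelah [Sh:652, §5] obtained examples from square principles.

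The preprint [Sh:853a] states a ZFC example with $\lambda\ge\mu^+$ for each singular $\mu=\mu^{|I|}>2^{|I|}$. However, the chain in its step $\circledast_3$ follows the lexicographic order of a scale, which need not be a well order. The published version [Sh:853] proves that under suitable assumptions there is no gap above a compact cardinal, and [GaSh:974] lists Problem 12 as open. None of the preprint's claims is used here.

Garti and Shelah [GaSh:911], continuing [GaSh:878], ask how large the gap can be. They prove $\lambda\le\mu^+$ when $\mu^{|I|}=\mu$. We find the least $\mu$ at which this bound can fail for an arbitrary ultrafilter, and show that there it can fail by an arbitrarily large amount.

- In ZFC, $\mu\le\aleph_\omega$ implies $\lambda\le\mu^+$ (2.1).
- Relative to one measurable cardinal, it is consistent that $\mu=\aleph_{\omega+1}$ and that $\lambda$ is any prescribed cardinal of cofinality $>\aleph_\omega$ (1.1).

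The example is an ultrapower of an algebra with no uncountable chains. The algebra has size $\aleph_\omega$, which is also least possible. Larger values of $\mu$, including singular ones, occur in the same model.

Several ingredients are known. Obtaining small ultrapowers through the quotient algebra of an ideal goes back to Laver [La82]; see also Huberich [Hu94] and, closest to our setting, Jin and Shelah [JiSh:626]. Claim 1.4 uses Jensen matrices, as in [FM97] and [FS97]. The indiscernibles come from Morley's proof of Vaught's theorem on cardinals far apart, and the alteration of a generic filter is modelled on Woodin's surgery. The algebras $BA[P]$ are those of [Sh:652] and [Sh:853a]. In §2 we combine the Erdős–Rado ramification argument with a classical decomposition of ordinals, related to the Milner–Rado paradox.

*Notation.* Throughout, $\theta=\aleph_\omega$, and *small* means of size at most $\theta$. The forcing $\mathbb C(Y)$ consists of the functions from small subsets of $Y$ into $\theta^+$, ordered by extension. For $|Y|>\theta$ it is the usual forcing for adding $|Y|$ Cohen subsets of $\theta^+$. It is $\theta^+$-closed, so it adds no $\theta$-sequences. Under GCH it is $\theta^{++}$-c.c., so it preserves cardinals and cofinalities.

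## §1 A large gap above $\aleph_{\omega+1}$

**1.1 Claim.** Assume

- (a) GCH holds, and $\square_\nu$ holds for every singular cardinal $\nu$;
- (b) $\kappa$ is measurable and $\Lambda=\Lambda^\kappa$ is infinite;
- (c) $W=V[G]$, where $G\subseteq\mathbb C(\Lambda)$ is generic.

*Then* in $W$ there is a Boolean algebra $\mathbf B$ such that

- $(\alpha)$ $|\mathbf B|=\aleph_\omega$ and $\operatorname{Depth}(\mathbf B)=\operatorname{Length}(\mathbf B)=\aleph_0$;
- $(\beta)$ whenever $\mu\le\lambda\le\Lambda$ are cardinals and $\operatorname{cf}(\mu),\operatorname{cf}(\lambda)>\aleph_\omega$, some uniform ultrafilter $D$ on $\kappa$ satisfies
$$|\operatorname{Depth}(\mathbf B)^\kappa/D|=\mu,\qquad \operatorname{Depth}(\mathbf B^\kappa/D)=\lambda .$$

*Proof.* We use 1.3 and 1.5 below. Order $P=\theta\times\theta$ by
$$(\alpha,\beta)<(\alpha',\beta')\iff\alpha'<\alpha\text{ and }\beta<\beta'.$$
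An infinite chain in $P$ would yield an infinite decreasing sequence of ordinals. So by 1.5 the algebra $\mathbf B=BA[P]$, with generators $z_t$ for $t\in P$, satisfies $(\alpha)$.

Apply 1.3 to an order $L$ of type $\mu+\lambda^*+\lambda$, where $\lambda^*$ is the reverse of $\lambda$, with $L_0$ the first summand. In $W$ we have $\mu^\theta=\mu$ and $\lambda^\theta=\lambda$. Hence $|\omega^\kappa/D|=\mu$ and $|\mathbf B^\kappa/D|\le\lambda$.

Moreover, ${}^\kappa\theta$ contains a $<_D$-decreasing sequence $\langle h_\gamma:\gamma<\lambda\rangle$ and a $<_D$-increasing sequence $\langle h'_\gamma:\gamma<\lambda\rangle$. The elements $\langle z_{(h_\gamma(i),h'_\gamma(i))}:i<\kappa\rangle/D$ strictly increase with $\gamma$. $\square_{1.1}$

**1.2 Remark.** 1) Assumption (a) holds in $L[U]$; see [Si71], [SZ04]. So one measurable cardinal suffices, and $\Lambda$ can be arbitrarily large. With $\mu=\aleph_{\omega+1}$ we may take $\lambda=\aleph_{\omega+3}$. We may also take $\lambda=\Lambda=(2^\kappa)^W$, the largest possible size of $\mathbf B^\kappa/D$.

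2) The conclusion is not provable in ZFC. Suppose that no inner model has a measurable cardinal and that the Dodd–Jensen core model computes successor cardinals correctly, as happens if $V=L$. Then all uniform ultrafilters are regular [Do88]. For regular $D$ we have $\mu^{|I|}=\mu$, so $\lambda\le\mu^+$ by [GaSh:911]. Because of the proviso on successors, we do not claim an equiconsistency.

**1.3 Claim.** Assume (a)–(c) of 1.1. In $W$, let $L$ be a linear order of size at most $\Lambda$, and let $L_0$ be an infinite initial segment of $L$. *Then* there is a uniform ultrafilter $D$ on $\kappa$ such that

- $(\alpha)$ $L$ embeds into $(\theta,<)^\kappa/D$, with $L_0$ going into $\omega^\kappa/D$;
- $(\beta)$ $|\omega^\kappa/D|\le|L_0|^\theta$ and $|\theta^\kappa/D|\le|L|^\theta$.

*Proof.* We first find a forcing $\mathbb P$ that adds a $W$-ultrafilter on $\kappa$. We then evaluate its name, inside $W$, by a filter of nonstandard conditions.

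**Stage A: the name.** Identify $\Lambda$ with $Y=\Lambda\times\kappa$, and put $g=\bigcup G:Y\to\theta^+$. Let $j:V\to M$ be the ultrapower embedding by a normal measure on $\kappa$. Set
$$X=j(Y)\setminus j[Y],\qquad\mathbb P=\mathbb C(X).$$
Then $|X|=\Lambda$, and $\mathbb P$ is the same in $V$ and $W$.

Since $M$ is closed under $\kappa$-sequences,
$$j(\mathbb C(Y))=\mathbb C(j(Y))\cong\mathbb C(Y)\times\mathbb P,$$
with $j(r)$ corresponding to $(r,\emptyset)$. So if $H\subseteq\mathbb P$ is generic over $W$, then $j$ lifts to $\hat j:W\to M[G\times H]$. Let $\dot U\in W$ be a $\mathbb P$-name for $\{A\in\mathcal P(\kappa)^W:\kappa\in\hat j(A)\}$.

We may assume that each member of $L$ is a point $x=(j(\alpha),\kappa)\in X$, with $\alpha<\Lambda$. For such $x$ put $f_x=g(\alpha,\cdot)$. Then $\hat j(f_x)(\kappa)=(\bigcup H)(x)$. Thus:

$\circledast_1$ It is forced that $\dot U$ is an ultrafilter of $\mathcal P(\kappa)^W$ containing the cobounded sets, and that each $F:\kappa\to\theta^+$ in $W$ is constant on a member of $\dot U$. If $x\in L\cap\operatorname{dom}(p)$, then $p$ forces that this constant value for $f_x$ is $p(x)$.

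**Stage B: coherent finite sets.** In $V$ fix a countably incomplete $\theta^+$-good ultrafilter $E$ on $\theta$. Such ultrafilters exist, and their ultrapowers in countable languages are $\theta^+$-saturated [CK, §6.1]. As no $\theta$-sequences are added, $E$ remains such an ultrafilter in $W$.

For a large regular $\Omega$, let $\mathfrak H=(H(\Omega)^W,\in)$ and $N=\mathfrak H^\theta/E$. We regard $\mathfrak H$ as an elementary submodel of $N$ and call its elements *standard*. Statements about elements of $N$ are read in $N$. In particular, a finite set may have nonstandard size, and a standard set may have nonstandard members. For $a\in V$, the ultrapower $a^\theta/E$ is the same in $V$ and $W$.

By 1.4 below, fix in $V$ distinct small sets $a_\xi\subseteq X$ and small sets $T_\xi\subseteq\xi$, for $\xi<\xi^*$, such that every small subset of $X$ is included in some $a_\xi$, and
$$\eta<\xi\ \Longrightarrow\ a_\xi\cap a_\eta\subseteq a_\zeta\ \text{ for some }\zeta\in T_\xi.\tag{$*$}$$
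Note that $|\xi^*|\le\Lambda$.

$\circledast_2$ There are $s_\xi\in N$, for $\xi<\xi^*$, such that

- (i) $s_\xi$ is a finite subset of $a_\xi\cap L$;
- (ii) every standard member of $a_\xi\cap L$ belongs to $s_\xi$;
- (iii) $s_\xi\cap a_\eta=s_\eta\cap a_\xi$ for all $\xi,\eta$.

[Why? Use recursion on $\xi$. Requirements (i), (ii), and (iii) for $\eta\in T_\xi$ form a type of size at most $\theta$. A finite part mentioning $\zeta_1,\dots,\zeta_k\in T_\xi$ and standard points $x_1,\dots,x_m$ is satisfied by
$$\{x_1,\dots,x_m\}\cup\bigcup_{l}(s_{\zeta_l}\cap a_\xi),$$
by the induction hypotheses (ii) and (iii). Let $s_\xi$ realize the type. For any $\eta<\xi$, take $\zeta$ as in $(*)$. Both sides of (iii) then equal $s_\zeta\cap a_\xi\cap a_\eta$.]

**Stage C: a generic filter of nonstandard conditions.** This is the main step. The filter is read off from $g$, yet it meets even the dense sets that depend on $g$.

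$\circledast_3$ There are $p_\xi\in N$, for $\xi<\xi^*$, such that

- (i) $p_\xi\in\mathbb P$ has domain $a_\xi$;
- (ii) the $p_\xi$ are pairwise compatible;
- (iii) for every dense open $\mathcal O\subseteq\mathbb P$ in $W$, some $p_\xi$ belongs to $\mathcal O$.

To prove this, let $Q_\xi=({}^{a_\xi}\theta^+)^\theta/E$, a set of size at most $\theta^+$. In $V$ fix surjections $e_\xi:\theta^+\to Q_\xi$ and distinct points $y_\xi\in Y$.

Define $p_\xi$ recursively. If $e_\xi(g(y_\xi))$ is compatible with every $p_\zeta$ for $\zeta\in T_\xi$, let it be $p_\xi$. Otherwise let $p_\xi=e_\xi(\gamma)$, where $\gamma$ is least such that $e_\xi(\gamma)$ is compatible with all these $p_\zeta$. Such a $\gamma$ exists by saturation, since the earlier $p_\zeta$ are pairwise compatible. For $\eta<\xi$ and $\zeta$ as in $(*)$, both $p_\xi$ and $p_\eta$ agree with $p_\zeta$ on $a_\xi\cap a_\eta$. This gives (i) and (ii).

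For (iii), work in $V$. For $r\in\mathbb C(Y)$ put $T(r)=\{\xi:y_\xi\in\operatorname{dom}(r)\}$. Call $T\subseteq\xi^*$ *closed* if $T_\xi\subseteq T$ for all $\xi\in T$, and call $r$ closed if $T(r)$ is. Every small set has a small closure, so closed conditions are dense. By induction on $\xi$, a closed $r$ decides $p_\xi$ for each $\xi\in T(r)$. We write $p_\xi$ also for the decided value.

Let $r_0$ be closed and force that $\dot{\mathcal O}$ is dense and open in $\mathbb P$. Given a closed $r_n$, choose $\xi_n$ with
$$a_{\xi_n}\supseteq\bigcup\{a_\xi:\xi\in T(r_n)\}.$$
Extend $r_n$ to a closed condition with $y_{\xi_n}$ in its domain. This condition decides $p_{\xi_n}$, say as $\langle u_{n,i}:i<\theta\rangle/E$ with $u_{n,i}\in\mathbb P$. By $\theta^+$-closure, there are a further closed extension $r_{n+1}$ and conditions $v_{n,i}\supseteq u_{n,i}$ such that
$$r_{n+1}\Vdash v_{n,i}\in\dot{\mathcal O}\qquad\text{for all }i<\theta .$$

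Put $r_\omega=\bigcup_n r_n$ and $A=\{v_{n,i}:n<\omega,\ i<\theta\}$. Then $r_\omega$ is closed and forces $A\subseteq\dot{\mathcal O}$. The functions $p_{\xi_n}$ increase with $n$, and each $p_\xi$ with $\xi\in T(r_\omega)$ is included in one of them. Consider the type
$$\{v\in A\}\cup\{v\supseteq p_{\xi_n}:n<\omega\}.$$
Each finite part is satisfied by $\langle v_{n,i}:i<\theta\rangle/E$ for large $n$. So some $v\in A^\theta/E$ realizes it.

Choose $\xi'$ such that $a_{\xi'}$ includes the domains of all members of $A$. Choose a small closed $T\supseteq T(r_\omega)\cup\{\xi'\}$. In the ultrapower, extend $v$ by zeros to a function $w$ whose domain is the standard set $\bigcup_{\xi\in T}a_\xi$. Now extend $r_\omega$ to a condition $r$ with
$$e_\xi(r(y_\xi))=w\restriction a_\xi\qquad\text{for }\xi\in T\setminus T(r_\omega).$$

By induction on $\xi\in T$, the condition $r$ forces $p_\xi=w\restriction a_\xi$. For $\xi\in T(r_\omega)$ this holds because $p_\xi\subseteq v$. For the other $\xi$, the first clause of the definition of $p_\xi$ applies, because $T_\xi\subseteq T$. Hence $r$ forces $p_{\xi'}\supseteq v$, and so $p_{\xi'}\in\dot{\mathcal O}$. By density, $\circledast_3$ holds.

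**Stage D: indiscernibles.** From now on we work in $W$, where still $\theta=\beth_\omega$ and $2^\theta=\theta^+$.

$\circledast_4$ There are $N'\succ N$ and $q_\xi\in N'$, for $\xi<\xi^*$, such that

- (i) $q_\xi:s_\xi\to\theta$ is strictly increasing for the order of $L$, and maps $s_\xi\cap L_0$ into $\omega$;
- (ii) the $q_\xi$ are pairwise compatible;
- (iii) if $a_\xi\cap L_0=a_\eta\cap L_0$, if $|s_\xi|=|s_\eta|=n$ in $N$, and if $\Phi\in N$ is a function from $[\theta]^n$ to $\omega$, then $\Phi(\operatorname{ran}q_\xi)=\Phi(\operatorname{ran}q_\eta)$.

[Why? First argue in $\mathfrak H$. Let $s\subseteq L$ be finite, and let $\Phi_l:[\theta]^{n_l}\to\omega$ for $l<m$. Put $k=|s\cap L_0|$. Colour each $u\in[\theta\setminus\omega]^{|s|}$ by the table of those values $\Phi_l(t\cup u')$ which are defined, where $t\subseteq k$ and $u'$ is an initial segment of $u$. Index the table by $l$, $t$ and $|u'|$. There are countably many colours.

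By the Erdős–Rado theorem $\beth_n^+\to(\aleph_1)^{n+1}_{\aleph_0}$, there is a homogeneous set of order type $\omega$. Let $q$ map $s\cap L_0$ increasingly onto $k$, and $s\setminus L_0$ increasingly into this set. For $b\in[s]^{n_l}$, the value $\Phi_l(q[b])$ then depends only on $l$ and $b\cap L_0$.

By elementarity, such a $q$ exists in $N$ for any finitely many $\Phi_l\in N$ and any union $s$ of finitely many $s_\xi$. The hypothesis of (iii) gives $s_\xi\cap L_0=s_\eta\cap L_0$, by $\circledast_2$(iii). So the restrictions $q\restriction s_\xi$ satisfy any given finite set of our requirements. Now apply compactness to the elementary diagram of $N$.]

For $p\in\mathbb P$ and a finite partial function $q$ from $\operatorname{dom}(p)$ to $\theta$, let $p[q]$ be the result of overwriting $p$ by $q$. For $\mathcal O\subseteq\mathbb P$ put
$$\mathcal O^\circ=\{p:p[q]\in\mathcal O\text{ for all such }q\}.$$

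$\circledast_5$ If $\mathcal O$ is dense and open, so is $\mathcal O^\circ$.

[Why? If $p'\supseteq p$, then $p'[q]\supseteq p[q\restriction\operatorname{dom}(p)]$. This gives openness. Given $p$ and $q$, extend $p[q]$ into $\mathcal O$ and restore the old values on $\operatorname{dom}(q)$. We obtain $p'\supseteq p$ with $p'[q]\in\mathcal O$. There are at most $\theta$ functions $q$ with domain in $\operatorname{dom}(p)$, so by closure one $p'$ serves for all of them. Repeat this $\omega$ times and take the union.]

In $N'$ put $\tilde p_\xi=p_\xi[q_\xi]$. These conditions are pairwise compatible, by $\circledast_2$(iii), $\circledast_3$(ii) and $\circledast_4$(ii). They form a directed family, as the $a_\xi$ do. By $\circledast_3$(iii) and $\circledast_5$, the family meets every standard dense open set.

**Stage E: the ultrafilter.** For $A\subseteq\kappa$ let $\mathcal O_A=\{p\in\mathbb P:p\Vdash A\in\dot U\}$, and define
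$$D=\{A\subseteq\kappa: N'\models\tilde p_\xi\in\mathcal O_A\text{ for some }\xi\}.$$
Each $\mathcal O_A$ is open, $\mathcal O_\emptyset=\emptyset$, $\mathcal O_{A\cap B}=\mathcal O_A\cap\mathcal O_B$, and $\mathcal O_A\cup\mathcal O_{\kappa\setminus A}$ is dense. Hence $D$ is an ultrafilter. It is uniform by $\circledast_1$.

For $F:\kappa\to\theta^+$, let $\mathcal O_F$ be the dense open set of conditions deciding the $\dot U$-constant value of $F$. Let $d_F(p)$ be the value decided by $p$. Put
$$\operatorname{val}(F)=d_F(\tilde p_\xi)\in N'\qquad\text{for any }\xi\text{ with }\tilde p_\xi\in\mathcal O_F .$$
By directedness this does not depend on $\xi$. The constant function $\gamma$ has value $\gamma$.

$\circledast_6$ The map $\operatorname{val}$ induces an order embedding of $(\theta^+)^\kappa/D$ into the ordinals of $N'$.

[Why? Every $p\in\mathcal O_F\cap\mathcal O_{F'}$ forces into $\dot U$ the set where $F<F'$, where $F=F'$, or where $F>F'$, according to how $d_F(p)$ compares with $d_{F'}(p)$. Apply this in $N'$ to a suitable $\tilde p_\xi$.]

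For standard $x\in a_\xi\cap L$, we have $\operatorname{val}(f_x)=q_\xi(x)$ by $\circledast_1$ and $\circledast_2$(ii). Any two points of $L$ lie in a common $a_\xi$. So $\circledast_4$(i) shows that $x\mapsto f_x/D$ is as required in $(\alpha)$.

For $(\beta)$, let $F:\kappa\to\theta$. Choose $\xi$ with $p_\xi\in\mathcal O_F^\circ$. In $N$ let $n=|s_\xi|$, and define $\Phi:[\theta]^n\to\theta$ by
$$\Phi(u)=d_F(p_\xi[q^u]),$$
where $q^u$ is the increasing bijection from $s_\xi$ onto $u$. Then
$$\operatorname{val}(F)=\Phi(\operatorname{ran}q_\xi).$$
The model $N$ contains at most $(2^\theta)^\theta=\theta^+$ such functions $\Phi$.

By $\circledast_2$(iii) and $\circledast_4$(ii), $q_\xi$ depends only on $a_\xi\cap L$. So the pair $(\Phi,a_\xi\cap L)$ determines $F/D$, and
$$|\theta^\kappa/D|\le\theta^+\cdot|L|^\theta=|L|^\theta .$$
If $F$ takes values in $\omega$, so does $\Phi$. By $\circledast_4$(iii), the pair $(\Phi,a_\xi\cap L_0)$ then already determines $F/D$. Hence $|\omega^\kappa/D|\le|L_0|^\theta$. $\square_{1.3}$

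**1.4 Claim.** Assume (a) of 1.1. For every set $X$ there are distinct small sets $a_\xi\subseteq X$ and small sets $T_\xi\subseteq\xi$, for $\xi<\xi^*$, such that the $a_\xi$ are cofinal in $[X]^{\le\theta}$ and $(*)$ holds.

*Proof.* Call a family $\mathcal F$ of small sets *tame* if for every small $a$ there is a small $\mathcal F'\subseteq\mathcal F$ such that each $a\cap b$, for $b\in\mathcal F$, is included in a member of $\mathcal F'$. Tameness depends only on the downward closure of $\mathcal F$, and it is preserved by unions of at most $\theta$ families. If $\langle A_\gamma:\gamma<\delta\rangle$ is increasing, then $\bigcup_\gamma[A_\gamma]^{\le\theta}$ is tame, because there are at most $\theta$ distinct sets $a\cap A_\gamma$.

A *list for $X$* is a sequence cofinal in $[X]^{\le\theta}$ whose proper initial segments have tame ranges. It suffices to find a list and delete repetitions. Concatenating lists gives:

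$\circledast$ Suppose that each $A_\gamma\subseteq X$, for $\gamma<\delta$, has a list, and that every small subset of $X$ is included in some $A_\gamma$. If $\bigcup_{\gamma<\beta}[A_\gamma]^{\le\theta}$ is tame for all $\beta<\delta$, then $X$ has a list.

We use induction on $\nu=|X|$, taking $X=\nu$.

*Case 1:* $\nu\le\theta$. Use the list $\langle X\rangle$.

*Case 2:* $\operatorname{cf}(\nu)>\theta$. Apply $\circledast$ with $A_\gamma=\gamma$ for $\gamma<\nu$.

*Case 3:* $\operatorname{cf}(\nu)\le\theta<\nu$. Let $\langle\nu_i:i<\operatorname{cf}(\nu)\rangle$ be an increasing sequence of cardinals with limit $\nu$ and $\nu_0\ge\theta$. Enumerate $[\nu]^{\le\theta}$ as $\langle c_\beta:\beta<\nu^+\rangle$. By $\square_\nu$, there are clubs $C_\beta\subseteq\beta$ of size $<\nu$, for limit $\beta<\nu^+$, with $C_\gamma=C_\beta\cap\gamma$ whenever $\gamma<\beta$ is a limit point of $C_\beta$.

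Put $A_{0,i}=\emptyset$ and $A_{\beta+1,i}=A_{\beta,i}\cup c_\beta$. For limit $\beta$ put
$$A_{\beta,i}=\begin{cases}\bigcup_{\alpha\in C_\beta}A_{\alpha,i}&\text{if }|C_\beta|\le\nu_i,\\ \emptyset&\text{otherwise.}\end{cases}$$
By induction on $\beta$, the sets $A_{\beta,i}$ have size at most $\nu_i$ and increase with $i$. Also by induction, if $\alpha<\beta$ then $A_{\alpha,i}\subseteq A_{\beta,i}$ for all large $i$. So the tame families $\mathcal F_\beta=\bigcup_i[A_{\beta,i}]^{\le\theta}$ increase with $\beta$, and their union is $[\nu]^{\le\theta}$.

We check that $\bigcup_{\alpha<\beta}\mathcal F_\alpha$ is tame. If $\operatorname{cf}(\beta)\le\theta$, it is a union of at most $\theta$ tame families. If $\operatorname{cf}(\beta)>\theta$, it equals $\mathcal F_\beta$. Indeed, each nonempty small subset of $A_{\beta,i}$ is included in
$$\bigcup_{\alpha\in C_\beta\cap\gamma}A_{\alpha,i}=A_{\gamma,i}$$
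for some limit point $\gamma<\beta$ of $C_\beta$. Now $\circledast$ applies to the sets $A_{\beta,i}$ in lexicographic order. $\square_{1.4}$

For a partial order $P$, let $BA[P]$ be the field of sets generated by
$$z_t=\{u\subseteq P:u\text{ is upward closed and }t\in u\}\qquad(t\in P),$$
on the set of all upward closed subsets of $P$. The generators are distinct, and $t<t'$ implies $z_t\subsetneq z_{t'}$.

**1.5 Claim.** If $P$ has no infinite chain, then every chain in $BA[P]$ is countable.

*Proof.* Suppose that $C$ is an uncountable chain. For $c\in C$ choose a finite $F_c\subseteq P$ such that whether $u\in c$ depends only on $u\cap F_c$. By the $\Delta$-system lemma we may assume that the $F_c$ have root $R$ and that $F_c\setminus R=\{t_c^k:k<n\}$. By Ramsey's theorem, shrink $C$ to an infinite set such that each $\{t_c^k:c\in C\}$ consists of pairwise incomparable elements.

Chains in $Q=\bigcup_{c\in C}F_c$ now have at most $h=|R|+n$ elements. The upward closed subsets of $Q$ are exactly the traces of those of $P$, so we regard each $c\in C$ as a set of upward closed subsets of $Q$. Say that $c$ *separates* $u,v$ if it contains exactly one of them.

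$\circledast$ If $u\cap R=v\cap R$, then at most $2h$ members of $C$ separate $u,v$.

[Why? By passing through $u\cap v$, it suffices to obtain the bound $h$ when $u\subseteq v$. Let $Q_l$ consist of the points of $Q$ that have a chain of $l$ points of $Q$ strictly below them. Put $w_l=u\cup(v\cap Q_l)$. Then $w_0=v$ and $w_h=u$, and every set between $w_{l+1}$ and $w_l$ is upward closed.

The sets $w_l,w_{l+1}$ agree on $R$. So for distinct $c,c'$, an intermediate set can copy either of them on $F_c$ and, independently, either of them on $F_{c'}$. If both $c$ and $c'$ separated $w_l,w_{l+1}$, we would obtain points of $c\setminus c'$ and of $c'\setminus c$. Hence at most one member of $C$ separates $w_l,w_{l+1}$.]

Take $c_0\subsetneq\dots\subsetneq c_m$ in $C$, and choose $u_k\in c_{k+1}\setminus c_k$. If $m$ is large enough, there are $k,k'$ with $k'-k>2h$ and $u_k\cap R=u_{k'}\cap R$. All of $c_{k+1},\dots,c_{k'}$ separate $u_k,u_{k'}$, contradicting $\circledast$. $\square_{1.5}$

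## §2 The bound below $\aleph_{\omega+1}$

**2.1 Claim** (ZFC)**.** Assume

- (a) $D$ is an ultrafilter on $I$, the $\mathbf B_i$ are infinite Boolean algebras, and $\mu=|\prod_{i\in I}\operatorname{Depth}(\mathbf B_i)/D|$;
- (b) $\mu\le\aleph_\omega$, or $\sup_i|\mathbf B_i|<\aleph_\omega$, or $D$ is countably complete.

*Then* $\operatorname{Depth}(\prod_{i\in I}\mathbf B_i/D)\le\mu^+$.

*Proof.* Put $\lambda_i=\operatorname{Depth}(\mathbf B_i)$ and $\nu=\mu^{++}$. For sequences of ordinals, write $t\prec s$ if $t$ properly extends $s$, or if $t$ has the smaller entry at the first place where their entries differ. This is the Kleene–Brouwer linear order. In it, the extensions of any fixed sequence form a convex set.

$\circledast_1$ In the ultrapower of the universe by $D$, let $t_\alpha$, for $\alpha<\nu$, be $\prec$-decreasing sequences of ordinals. Suppose that their lengths lie in an initial segment $K$ of the ordinals of the ultrapower, with $|K|<\nu$. Then for some $\ell\in K$, the entries $t_\alpha(\ell)$ are defined and strictly decreasing along an unbounded subset of $\nu$.

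[Why? Let $\Delta(\alpha,\beta)\in K$ be the length of the longest common initial segment of $t_\alpha$ and $t_\beta$. By convexity,
$$\Delta(\alpha,\gamma)=\min\{\Delta(\alpha,\beta),\Delta(\beta,\gamma)\}\qquad(\alpha<\beta<\gamma).$$
So $\Delta(\alpha,\cdot)$ is nonincreasing, and as $|K|<\nu$ it has an eventual value $\ell_\alpha$. The $\ell_\alpha$ are nondecreasing, so $\ell_\alpha=\ell$ for all $\alpha\ge\alpha_0$, for some $\ell$ and $\alpha_0$.

For $\alpha>\alpha_0$, the sequence $t_\alpha$ extends $t_{\alpha_0}\restriction\ell$. It does so properly, since $t_\alpha\prec t_{\alpha_0}$. The entries $t_\alpha(\ell)$ are therefore defined and nonincreasing. They are not eventually constant, since $\Delta(\alpha,\beta)=\ell$ for all large $\beta$.]

Suppose toward a contradiction that $\langle b_\alpha/D:\alpha<\nu\rangle$ is strictly increasing in $\prod_i\mathbf B_i/D$. Enumerate $P_i=\{b_\alpha(i):\alpha<\nu\}$ as $\langle c^i_\gamma:\gamma<|P_i|\rangle$.

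$\circledast_2$ The order $\prod_i(|P_i|,<)/D$ has a decreasing $\nu$-sequence.

[Why? For $b\in P_i$ define a sequence $t=t^i_b$ recursively. Let $t(\varepsilon)$ be the least $\gamma$ such that $c^i_\gamma\le b$ and $c^i_\gamma>c^i_{t(\delta)}$ for all $\delta<\varepsilon$. Stop when there is no such $\gamma$. The length of $t^i_b$ is less than $\lambda_i^+$.

Let $b<b'$. As long as the two constructions agree, every candidate for $b$ is a candidate for $b'$, and the construction for $b'$ cannot stop, since $b'$ itself is available. Hence $t^i_{b'}\prec t^i_b$.

Every proper initial segment of $K=\prod_i\lambda_i^+/D$ has size at most $\mu$, so $|K|\le\mu^+$. Apply $\circledast_1$ to $t_\alpha=\langle t^i_{b_\alpha(i)}:i\in I\rangle/D$.]

$\circledast_3$ If $\sigma$ is an infinite cardinal and $(\sigma^+)^I/D$ has a decreasing $\nu$-sequence, then so does $\sigma^I/D$.

[Why? Every ordinal $\delta<\sigma^+$ embeds into $({}^{<\omega}\sigma,\prec)$, by induction on $\delta$. For $\delta>1$, write $\delta$ as a sum of smaller ordinals $\delta_\varepsilon$, indexed by an ordinal at most $\sigma$, and prefix $\varepsilon$ to the codes for the summand $\delta_\varepsilon$.

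Given a decreasing sequence $\langle f_\alpha/D:\alpha<\nu\rangle$, we may assume $f_\alpha\le f_0$ everywhere. Embed each $f_0(i)+1$ in this way. Then apply $\circledast_1$ with $K=\omega^I/D$, which has size at most $\mu$.]

If $D$ is countably complete, $\circledast_2$ contradicts well-foundedness. So $D$ is countably incomplete. By $\aleph_1$-saturation, every $\omega$-sequence from $\prod_i\lambda_i/D$ is then an initial part of a member of $\prod_i({}^{<\omega}\lambda_i)/D$. The latter set has size $\mu$. Thus $\mu^{\aleph_0}=\mu$, and in particular $\mu\ne\aleph_\omega$.

By (b), there is now $n<\omega$ with $|P_i|\le\aleph_n$ for all $i$. From $\circledast_2$ and $n$ applications of $\circledast_3$ we obtain $\nu$ distinct members of $\omega^I/D$. This contradicts $|\omega^I/D|\le\mu$. $\square_{2.1}$

**2.2 Remark.** 1) The bound $\mu^+$ can be attained, for example at $\mu=\aleph_1$ under CH and $\square_{\aleph_1}$, by [Sh:652, 5.1].

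2) In the model of 1.1 we have $2^{\aleph_{\omega+1}}=\Lambda$. We leave open whether the depth can exceed $2^{\mu}$ when $\mu=\aleph_{\omega+1}$.

## References

- [CK] C. C. Chang and H. J. Keisler, *Model Theory*, 3rd ed., North-Holland, 1990.
- [Do88] H.-D. Donder, Regularity of ultrafilters and the core model, *Israel J. Math.* 63 (1988), 289–322.
- [FM97] M. Foreman and M. Magidor, A very weak square principle, *J. Symbolic Logic* 62 (1997).
- [FS97] S. Fuchino and L. Soukup, More set-theory around the weak Freese–Nation property, *Fund. Math.* 154 (1997).
- [GaSh:878] S. Garti and S. Shelah, On Depth and Depth$^+$ of Boolean algebras, *Algebra Universalis* 58 (2008), 243–248.
- [GaSh:911] S. Garti and S. Shelah, Depth of Boolean algebras, *Notre Dame J. Formal Logic* 52 (2011), 307–314.
- [GaSh:974] S. Garti and S. Shelah, Depth$^+$ and Length$^+$ of Boolean algebras, arXiv:1303.3704.
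- [Hu94] M. Huberich, Non-regular ultrafilters, *Israel J. Math.* 87 (1994).
- [JiSh:626] R. Jin and S. Shelah, Possible size of an ultrapower of $\omega$, arXiv:math/9801153.
- [La82] R. Laver, Saturated ideals and nonregular ultrafilters, in *Patras Logic Symposion*, North-Holland, 1982.
- [Mo96] J. D. Monk, *Cardinal Invariants on Boolean Algebras*, Progress in Mathematics 142, Birkhäuser, 1996.
- [SZ04] E. Schimmerling and M. Zeman, Characterization of $\square_\kappa$ in core models, *J. Math. Logic* 4 (2004).
- [Sh:652] S. Shelah, More constructions for Boolean algebras, *Arch. Math. Logic* 41 (2002), 401–441.
- [Sh:853a] S. Shelah, The depth of ultraproducts of Boolean algebras, arXiv:math/0406531, version of June 2004.
- [Sh:853] S. Shelah, The depth of ultraproducts of Boolean algebras, *Algebra Universalis* 54 (2005), 91–96.
- [Si71] J. Silver, The consistency of the GCH with the existence of a measurable cardinal, in *Axiomatic Set Theory*, Proc. Sympos. Pure Math. 13, Part I, AMS, 1971.
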